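\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\Bx{\hfill{$\Box$}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Pf}{\noindent{\bf Proof.} }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf CYCLIC PERMUTATIONS AVOIDING 132 AND 213}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $c_n^k$ be the number of permutations of $\{1,2,\dots,n\}$ with exactly $k$ cycles which avoid both $132$ and $213$. This is the last pair of patterns of length three for which the cyclic permutations have not been counted. We solve the problem asymptotically. For every fixed $k$ we show that $c_n^k\sim\kappa(\gamma n)^{k-1}\lambda^n/(k-1)!$, where $\gamma>0$, the constant $\kappa>0$ depends only on the parity of $n$, and $1.31<\lambda<1.38$. We also obtain the asymptotic numbers of Frobenius parabolic and seaweed subalgebras of $\mathfrak{sl}_n$.
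\end{abstract}

\section{\large Introduction}

A permutation $\pi\in S_n$ {\it avoids} the pattern $\alpha\in S_m$ if no subsequence of $\pi_1\pi_2\cdots\pi_n$ has its entries in the same relative order as $\alpha$. It is {\it cyclic} if it has only one cycle. Write $S_n(132,213)$ for the set of permutations in $S_n$ avoiding both $132$ and $213$. Let $c_n^k$ be the number of these with exactly $k$ cycles, and put $c_n=c_n^1$.

In 2007 Stanley asked for the number of cyclic permutations avoiding a pattern of length three. For pairs of such patterns, Archer and Elizalde ([AE]) and B\'ona and Cory ([BC]) dealt with every case except $(132,213)$. For this pair Huang ([Hua]) proved that $c_n\le n^22^{n/2}$. Laudone ([Lau]) recently gave the first nontrivial lower bound on the growth rate, and quotes Huang's experimental estimate of $1.301$ for it.

We prove that
$$
c_n=\kappa\lambda^n+O(\theta^n),
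$$
where $\theta<\lambda$ and $\kappa>0$ depends only on the parity of $n$. We also prove the corresponding formula for every $c_n^k$. Since $\lambda>1.31$, the experimental estimate is too low. The constants are given by convergent series, and $\lambda$ can be computed to any accuracy. We do not obtain a closed formula for $c_n$ or for $\lambda$.

Our starting point is an idea of Robertson, Saracino, and Zeilberger ([RSZ]). To count $132$-avoiding permutations by fixed points, they pass to bijections from $\{1,\dots,n\}$ to $\{r+1,\dots,r+n\}$ and follow the shift $r$, up to sign, through a recursive decomposition. We follow the same shift in order to count cycles. When $r=\pm1$ such a bijection has only one orbit which is not a cycle, and this makes the number of cycles additive. The main work is to show that a permutation with few cycles is very unlikely to miss these two shifts.

\section{\large Compositions and Meanders}

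Let $a$ be a composition of $n$. We write $|a|=n$, denote the reversal of $a$ by $\overline a$, and denote concatenation by juxtaposition. Cut $\{1,\dots,n\}$ into consecutive blocks whose sizes are the parts of $a$. Let $\tau_a$ be the involution which reverses each block, let $\omega(p)=n+1-p$, and put $\pi_a=\omega\circ\tau_a$. If the parts before and after a given part $b$ have sums $s$ and $t$, then
$$
\pi_a(s+j)=t+j\qquad(1\le j\le b).
$$
For example, $\pi_{(1,2,4)}=7561234$.

The map $a\mapsto\pi_a$ is a bijection from the compositions of $n$ onto $S_n(132,213)$ (see [SS], [Hua]). Let $\cyc(a)$ be the number of cycles of $\pi_a$. Since $\pi_{\overline a}=\pi_a^{-1}$, we have $\cyc(\overline a)=\cyc(a)$.

\begin{defn}
The meander $G(a)$ is the graph on $\{1,\dots,n\}$ with one edge for each $2$-cycle of $\tau_a$ and one edge for each $2$-cycle of $\omega$.
\end{defn}

These graphs were used by Dergachev and Kirillov ([DK]) in Lie theory, to which we return in Section 7. The following facts are standard. A parity restriction of the kind in item 2 also underlies Huang's bound.

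\begin{lemma} Let $a$ be a composition of $n$.
\begin{enumerate}
\item $G(a)$ has at most $\cyc(a)$ components.
\item At most $2\,\cyc(a)$ parts of $a$ are odd. If $n$ is odd and $\cyc(a)=1$, then exactly one part is odd.
\item If $G(a)$ is a path, then $\cyc(a)=1$.
\end{enumerate}
\end{lemma}

\Pf The components are the orbits of the group generated by $\tau_a$ and $\omega$. This group contains $\pi_a$, which gives item 1.

Each vertex meets at most one edge of each kind, so the components are paths and cycles. The numbers of fixed points of $\tau_a$ and of $\omega$ therefore add up to twice the number of paths. Now $\tau_a$ has one fixed point for each odd part, and $\omega$ has one when $n$ is odd. This gives item 2.

Finally, an end $p$ of a path is fixed by some $g\in\{\tau_a,\omega\}$. Every element of the group has the form $\pi_a^j$ or $\pi_a^jg$, so the orbit of $p$ under $\pi_a$ is the whole path. \Bx

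\medskip
As in [Hua], we call $a$ {\it balanced} if some initial segment of $a$ has sum $n/2$. Let $b_m^k$ be the number of balanced compositions of $2m$ with $k$ cycles.

\section{\large Shifted Bijections and Peeling Words}

Suppose that $a=LMR$ and $|M|=m$. On the positions belonging to $M$, the permutation $\pi_a$ is a translate of the bijection
$$
\{1,\dots,m\}\rightarrow\{r+1,\dots,r+m\},\qquad p\mapsto\pi_M(p)+r,
$$
where $r=|R|-|L|$. We move parts from $M$ to $L$ and $R$ in an order which tends to keep this shift small.

\begin{defn}
To peel $a$, start with $L$ and $R$ empty and the left side active. At each step, move the outermost part of $M$ on the active side into $L$ or $R$. If the active side now has the strictly larger sum, the other side becomes active. The parts, listed in the order of removal, form the peeling word of $a$.
\end{defn}

The active side never has the larger sum. Hence, if the peeling word is $w_1w_2\cdots w_\ell$, the absolute values of the successive shifts satisfy
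\begin{equation}
r_i=|r_{i-1}-w_i|,
\end{equation}
with $r_0=0$. For any word of positive integers and any $r_0$, we call the sequence (3.1) the {\it walk} of the word from $r_0$. For example, $(2,1,4,3)$ has peeling word $2\,3\,1\,4$, whose walk from $0$ is $0,2,1,0,4$.

The letters of a word determine the side from which each is removed. So every nonempty word $w$ is the peeling word of exactly one composition $a$, and we put $|w|=|a|$ and $\cyc(w)=\cyc(a)$.

Note that $a$ is balanced if and only if the walk from $0$ ends at $0$. Indeed, a side which has reached the sum $n/2$ is inactive for as long as any parts remain.

\begin{lemma}
If the walk of $u$ from $0$ ends at $1$, then for every word $v$,
$$
\cyc(uv)=\cyc(u)+\cyc(1v)-1.
$$
\end{lemma}

\Pf We may assume that $v$ is nonempty. Let $LMR$ be the composition with peeling word $uv$, where $u$ removes $L$ and $R$. Then $u$ is the peeling word of $LR$. If $|R|=|L|+1$, then $1v$ is the peeling word of $(1)\overline M$. If $|L|=|R|+1$, it is the peeling word of $(1)M$. Since reversal preserves $\cyc$, it suffices to prove that
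\begin{equation}
\cyc(LMR)=\cyc(LR)+\cyc(M(1))-1\qquad\mbox{when } |R|=|L|+1.
\end{equation}

Put $s=|L|$, $m=|M|$, and $P=\{s+1,\dots,s+m\}$. The permutation $\pi_{LMR}$ maps $P$ onto $\{s+2,\dots,s+m+1\}$. This restriction consists of one path, from $s+1$ to $s+m+1$, together with some number $d$ of cycles. The number $d$ depends only on $M$.

The other cycles of $\pi_{LMR}$ correspond to the cycles of its first-return map on the complement of $P$. This map is obtained by replacing the value $s+1$ with $s+m+1$. After we subtract $m$ from all positions and values beyond $P$, it becomes $\pi_{LR}$. Thus $\cyc(LMR)=\cyc(LR)+d$. Taking $L$ empty and $R=(1)$ gives $\cyc(M(1))=1+d$, and (3.2) follows. \Bx

\medskip
We will need a way to detect visits to $1$. Let $S$ and $T$ be the sets of sums of the initial segments and of the final segments of $a$, respectively.

\begin{lemma}
Suppose that $p\in S\setminus T$, $p+1\in T$, and $p+1<n/2$. Then $(|L|,|R|)=(p,p+1)$ at some stage of the peeling. The same holds with left and right exchanged.
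\end{lemma}

\Pf During the peeling, $|L|$ and $|R|$ run through the elements of $S$ and $T$ in increasing order, until $|L|+|R|=n$. Consider the first step after which $|L|>p$ or $|R|>p+1$. It cannot be a step on the right, since just before it we would have $|R|=p+1>|L|$. So it is a step on the left, and just before it $p=|L|\le|R|\le p+1$. As $p\notin T$, we have $|R|=p+1$. \Bx

\section{\large Compositions with Few Unit Shifts}

In this section we bound the number of compositions which have few cycles and which Lemma 3.1 cannot break up. Let $\varphi=(1+\sqrt5)/2$.

\begin{defn}
A composition is sparse if the walk of its peeling word from $0$ visits $1$ at most twice.
\end{defn}

We first need an analogue of Lemma 2.1 modulo $4$. The {\it depth} of a position $p$ is $\min(p,n+1-p)$.

\begin{lemma}
Let $a=LL'MR'R$, where all parts of $L'$ and $R'$ are even. Suppose that $|L|$ and $|R|$ differ by $2$, and that $|LL'|$ and $|R'R|$ differ by $2$ and are less than $n/2$. Then at most $2\,\cyc(a)+4$ parts of $L'R'$ are congruent to $2$ modulo $4$.
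\end{lemma}

\Pf Split each block of $L'$ and $R'$ into dominoes, that is, pairs of consecutive positions. Then $\tau_a$ permutes the dominoes. The dominoes on the left cover the depths in $(|L|,|LL'|]$, and those on the right cover the depths in $(|R|,|R'R|]$. By hypothesis, $\omega$ therefore maps dominoes to dominoes, with at most two exceptional dominoes.

Join two dominoes when $\tau_a$ or $\omega$ exchanges them. A component of this graph with no exceptional domino covers a set of positions invariant under $\pi_a$. Hence there are at most $\cyc(a)+2$ components. Each is a path or a cycle, so it contains at most two dominoes fixed by $\tau_a$. But a block whose size is $2$ modulo $4$ has a central domino, and $\tau_a$ fixes it. \Bx

\medskip
We can now prove the main estimate.

\begin{thm}
For each $k$ there is a $d$ such that the number of sparse compositions of $n$ with at most $k$ cycles is $O(n^d\varphi^{n/2})$.
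\end{thm}

\Pf Below, ``polynomial'' means bounded by a polynomial in $n$ which depends only on $k$.

Let $H$ be the set of integers strictly between $0$ and $n/2$. A composition is determined by $S\cap H$, by $T\cap H$, and by whether $n/2\in S$. If $p\in S\cap T\cap H$, then the positions of depth at most $p$ form a proper subset invariant under $\pi_a$. These subsets are nested, so there are at most $k-1$ such $p$. We remove them from $H$.

By Lemma 2.1, consecutive elements of $S\cap H$, or of $T\cap H$, differ in parity in at most $2k$ places altogether. So the rest of $H$ splits into at most $3k$ intervals with the following property. On each interval, $S$ and $T$ are disjoint, the elements of $S$ all have one parity, and the elements of $T$ all have one parity.

There are polynomially many choices for the removed points, the intervals, and the parities. It remains to show that, on an interval of $h$ integers, the number of possibilities for $S$ and $T$ is at most a polynomial times $\varphi^h$.

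\smallskip
{\it Case 1: the two parities differ.} Here $S\cup T$ determines $S$ and $T$. By Lemma 3.2, each pair of consecutive integers in $S\cup T$ gives a different visit to $1$. So there are at most two such pairs. The number of subsets of the interval with no such pair is a Fibonacci number, which is $O(\varphi^h)$. Allowing two pairs costs a polynomial factor.

\smallskip
{\it Case 2: the two parities agree.} Label the integers of this parity by ${\tt S}$, ${\tt T}$, or ${\tt O}$, according as they lie in $S$, in $T$, or in neither. This gives a word of length at most $h/2+1$. Call a factor ${\tt ST}$ or ${\tt TS}$ a {\it contact}. The number $f_j$ of words of length $j$ with no contact satisfies $f_j=2f_{j-1}+f_{j-2}$. Since $1+\sqrt2<\varphi^2$, we get $f_j=O(\varphi^{2j})$. This deals with words having no contact.

If there is a contact, let the {\it middle piece} of the word run from the first letter of the first contact to the last letter of the last contact. The two outer pieces have no contact, so the bound on $f_j$ applies to them. Suppose that the middle piece spans $h'$ integers.

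The first contact specifies an initial segment $L$ and a final segment $R$ of $a$. The last contact specifies $LL'$ and $R'R$. These satisfy the hypotheses of Lemma 4.1. Therefore, within the middle piece, consecutive elements of $S$ are congruent modulo $4$, and so are consecutive elements of $T$, with at most $2k+4$ exceptions.

Choose the exceptions and the residues, in polynomially many ways. Each of $S$ and $T$ is then a subset of a prescribed set of $h'/4+O(1)$ integers. This leaves $O(2^{h'/2})$ possibilities, and $\sqrt2<\varphi$. \Bx

\section{\large Weighted-Counting of (132,213)-Avoiding Permutations}

We now cut a peeling word at each visit of its walk to $1$. This is a renewal decomposition, in the manner of Kesten's irreducible bridges ([Kes]).

\begin{defn} We use four sets of words.
\begin{itemize}
\item $\mathcal N$: the nonempty words whose walk from $0$ never visits $1$.
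\item $\mathcal U$: the words whose walk from $0$ first visits $1$ at its last step.
\item $\mathcal I$: the nonempty words whose walk from $1$ first returns to $1$ at its last step.
\item $\mathcal V$: the words, including the empty word, whose walk from $1$ never returns to $1$.
\end{itemize}
A word $w$ in $\mathcal N$ or $\mathcal U$ has weight $z^{|w|}x^{\cyc(w)-1}$. A word $v$ in $\mathcal I$ or $\mathcal V$ has weight $z^{|v|}x^{\cyc(1v)-1}$. The four weight-enumerators are $N,U,I,V$. We write $N^*$ and $V^*$ for the contributions to $N$ and $V$ of the words whose walks end at $0$.
\end{defn}

We write $N_j(z)$ for the coefficient of $x^j$ in $N$, and similarly for the other series.

\begin{thm} We have
\begin{align}
\sum_{n,k\ge1}c_n^kz^nx^{k-1}&=N+\frac{UV}{1-I},\\
\sum_{m,k\ge1}b_m^kz^{2m}x^{k-1}&=N^*+\frac{UV^*}{1-I}.
\end{align}
For every $j$, the series $N_j,N_j^*,U_j,I_j,V_j,V_j^*$ converge for $|z|<\varphi^{-1/2}$. Moreover, $U$ and $V^*$ are odd functions of $z$, and $I$ is even.
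\end{thm}

\Pf A nonempty word outside $\mathcal N$ factors uniquely as $uv_1\cdots v_tv$, with $u\in\mathcal U$, $v_i\in\mathcal I$, and $v\in\mathcal V$. Repeated use of Lemma 3.1 gives
$$
\cyc(uv_1\cdots v_tv)-1=(\cyc(u)-1)+\sum_{i=1}^t(\cyc(1v_i)-1)+(\cyc(1v)-1).
$$
This proves (5.1). Keeping only the walks which end at $0$ proves (5.2).

Each word in $\mathcal N\cup\mathcal U$ is the peeling word of a sparse composition, and so is $1v$ for each $v\in\mathcal I\cup\mathcal V$. Convergence thus follows from Theorem 4.2. The last assertion holds because $r_i\equiv r_{i-1}+w_i\pmod 2$. \Bx

\section{\large The Growth Constant}

Define the series $J$ by $I_0(z)=J(z^2)$, and write $J(y)=\sum_{m\ge1}i_my^m$. Thus $i_m$ counts the words $v\in\mathcal I$ with $|v|=2m$ and $\cyc(1v)=1$. The single letter $2$ gives $i_1=1$.

To use Theorem 5.1, we must show that $J(y)=1$ has a root smaller than $1/\varphi=0.618\ldots$. We start with an upper bound on $J$. Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers.

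\begin{lemma}
We have $i_2=i_3=i_5=i_7=0$, and $i_m\le F_{m-2}$ for all $m\ge3$.
\end{lemma}

\Pf Let $v$ be counted by $i_m$, and let $a$ have peeling word $1v$. Then $n=2m+1$, and by Lemma 2.1 all parts of $a$ but the first are even. So the positive elements of $S$ are odd and the elements of $T$ are even.

The peeling ends with $\{|L|,|R|\}=\{m,m+1\}$. Hence the set $Z=(S\cup T)\cap[1,m]$ contains $1$ and $m$, and it determines $a$. By Lemma 3.2 and the definition of $\mathcal I$, the set $Z$ contains no two consecutive integers. There is no such set for $m=2$, and there are $F_{m-2}$ for $m\ge3$.

Now let $m\ge3$ be odd. If all elements of $Z$ are odd, then the last part of $a$ is $m+1$. In this case $\pi_a$ has the cycle $1\to n\to m+1\to1$, so it is not cyclic. For $m\le7$ the only other candidate is $Z=\{1,4,7\}$. This gives $a=(1,6,4,4)$, where the cycle $1\to15\to4\to11\to8\to5\to12\to1$ has length $7<15$. \Bx

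\medskip
For a lower bound, we build meanders one letter at a time. Given a word $u$, take a left row of $|L|$ vertices and a right row of $|R|$ vertices, each numbered from the outside in. Draw the edges which reverse each block, and join equally numbered vertices of the two rows. If the walk of $u$ from $0$ ends at $r$, then $r$ vertices of the longer row have no partner. We call them {\it loose ends} and label them $1,\dots,r$ from the outside in. When $r=1$, this graph is the meander of the composition with peeling word $u$.

\begin{defn}
Let $\sigma$ be a composition of $r$. The word $u$ has state $\sigma$ if every component of its graph is a path containing a loose end, and the sets of loose ends of the components are the orbits of $\tau_\sigma$.
\end{defn}

By Lemma 2.1, a word with state $(1)$ has one cycle.

To find the effect of appending a letter $b$ to a word with state $\sigma$, superimpose the edges of $\tau_\sigma$ on $\{1,\dots,r\}$ and the edges of $\tau_{(b)}$ on $\{1,\dots,b\}$. The new loose ends are $\min(r,b)+1,\dots,\max(r,b)$. For example, $\sigma=(4,1)$ and $b=8$ give the paths $7,2,3,6$ and $5,4,1,8$. The new loose ends $6,7,8$ fall into the sets $\{6,7\}$ and $\{8\}$, so the new state is $(2,1)$.

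Every transition in the following table is checked in the same way. We write states without commas, so that $41$ means $(4,1)$. The last two columns are used in the next proof.

\begin{center}\small
\begin{tabular}{c|ccccccc|c|c}
$\sigma$&$b=2$&$4$&$6$&$8$&$10$&$12$&$14$&$g$&$Ag\ge$\\ \hline
1&1&21&41&61&81&&&1&1.0026\\
21&&1&12&212&412&&&.587&.5875\\
12&1&&21&221&421&&&.725&.7256\\
41&21&&1&21&14&&&.660&.6606\\
14&21&1&&21&41&&&.793&.7934\\
212&&1&1&&212&&&.575&.5758\\
221&&&&12&122&&&.111&.1118\\
122&12&&&&&&&.422&.4224\\
61&221&21&&1&12&41&&.453&.4536\\
412&212&&1&&21&&&.572&.5722\\
421&221&&&1&&14&&.210&.2108\\
81&421&41&21&&1&21&212&.565&.5657
\end{tabular}

\medskip
{\bf Some transitions between states; blank entries are not used}
\end{center}

\begin{thm}
The equation $J(y)=1$ has a unique positive root $\xi$, and $0.527<\xi\le0.5827$. Hence $\lambda=\xi^{-1/2}$ satisfies $1.31<\lambda<1.38$.
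\end{thm}

\Pf By Lemma 6.1, $J$ converges on $[0,1/\varphi)$, and there
$$
J(y)\le y+\frac{y^3}{1-y-y^2}-y^3-2y^5-5y^7.
$$
At $y=0.527$ the right side is less than $0.993$.

Now let $y=0.5827$. Index a matrix $A$ by the twelve states. Its $(\sigma,\sigma')$ entry is the sum of $y^{b/2}$ over the letters $b$ which lead from $\sigma$ to $\sigma'$ in the table. This matrix is irreducible. The powers $y,\dots,y^7$ are at least
$$
.5827,\quad .3395,\quad .1978,\quad .1152,\quad .0671,\quad .0391,\quad .0228.
$$
These values give the last column of the table, so $Ag\ge g$ for the positive vector $g$ shown. By the Perron--Frobenius theorem, $A$ has spectral radius at least $1$, and the total weight of the closed paths at the state $(1)$ is infinite.

Different closed paths spell different words $v$. Each such $v$ has a walk from $1$ to $1$ and satisfies $\cyc(1v)=1$. By Lemma 3.1, the words with these two properties have total weight $\sum_{t\ge0}J(y)^t$. Therefore $J(0.5827)\ge1$. Since $J$ is increasing and is continuous on $[0,1/\varphi)$, the theorem follows. \Bx

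\medskip
Lemma 6.1 also shows how to compute $\lambda$. Truncate $J$ after $y^M$ and solve $J=1$, once with no tail and once with the tail $\sum_{m>M}F_{m-2}y^m$. The two roots enclose $\xi$. They approach it geometrically as $M$ grows, because $\xi\varphi<1$.

\section{\large Enumeration and Other Results}

Put $\zeta=1/\lambda$ and $D=2\xi J'(\xi)$, and define
$$
\kappa_{\rm even}=\frac{U_0(\zeta)\,(V_0(\zeta)-V_0(-\zeta))}{D},\qquad
\kappa_{\rm odd}=\frac{U_0(\zeta)\,(V_0(\zeta)+V_0(-\zeta))}{D},
$$
$$
\kappa^*=\frac{2U_0(\zeta)V_0^*(\zeta)}{D},\qquad\gamma=\frac{I_1(\zeta)}{D}.
$$
These are finite, since $\zeta<\varphi^{-1/2}$. They are also positive. Indeed, all coefficients are nonnegative, and the word $1$ contributes to $U_0$, $V_0$, and $V_0^*$. The empty word contributes to $V_0$. The word $1\,1$ contributes to $I_1$, because $\pi_{(1,1,1)}=321$ has two cycles.

We now come to our main theorem.

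\begin{thm}
There is a $\theta<\lambda$ with the following property. For every fixed $k\ge1$, and for $n$ of a given parity,
$$
c_n^k=P_k(n)\lambda^n+O(\theta^n),
$$
where $P_k$ is a polynomial with leading term $\kappa(\gamma n)^{k-1}/(k-1)!$. Here $\kappa$ is $\kappa_{\rm even}$ or $\kappa_{\rm odd}$, according to the parity. The same holds for $b_m^k$, with $n=2m$ and $\kappa=\kappa^*$.
\end{thm}

\Pf Expand $1/(1-I)$ in powers of $I-I_0$, which is divisible by $x$. Taking the coefficient of $x^{k-1}$ in (5.1) gives
\begin{equation}
\sum_nc_n^kz^n=N_{k-1}(z)+\sum_{j=1}^{k}\frac{H_j(z)}{(1-J(z^2))^j}.
\end{equation}
Each $H_j$ is a polynomial in the series $U_i,V_i,I_i$ with $i<k$, and $H_k=U_0V_0I_1^{k-1}$. By Theorem 5.1, all the numerators are analytic for $|z|<\varphi^{-1/2}$.

Since $J$ has nonnegative coefficients and $i_1>0$, the only zero of $1-J(y)$ with $|y|\le\xi$ is the simple zero $\xi$. We may therefore choose $\theta$ with $\sqrt\varphi<\theta<\lambda$ so that $\pm\zeta$ are the only zeros of $1-J(z^2)$ with $|z|\le1/\theta$. Subtracting the principal parts of (7.1) at these two points leaves coefficients which are $O(\theta^n)$.

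Near $\pm\zeta$ we have $1-J(z^2)\sim D(1\mp\lambda z)$. So the principal parts contribute $\lambda^n$ times a polynomial in $n$, for each parity, with leading term
$$
\frac{H_k(\zeta)+(-1)^nH_k(-\zeta)}{D^k}\cdot\frac{n^{k-1}}{(k-1)!}.
$$
As $U_0$ is odd and $I_1$ is even, this is the stated term. For $b_m^k$ we use (5.2) in the same way. \Bx

\medskip
The case $k=1$ answers the question raised in the introduction.

\begin{cor}
The limit of $c_n^{1/n}$ exists and equals $\lambda$. In particular, it lies strictly between $1.301$ and $\sqrt2$. Among the cyclic permutations in $S_{2m}(132,213)$, the proportion coming from balanced compositions tends to the positive limit $\kappa^*/\kappa_{\rm even}$.
\end{cor}

We next turn to Lie algebras. A pair $(a,b)$ of compositions of $m$ defines a {\it standard seaweed subalgebra} of $\mathfrak{sl}_m(\mathbb C)$. It consists of the traceless matrices which are block upper triangular for $a$ and block lower triangular for $b$. For $b=(m)$ it is a {\it standard parabolic subalgebra}. Dergachev and Kirillov ([DK]) proved that its index is one less than the number of cycles of $\tau_b\tau_a$. An algebra of index $0$ is called {\it Frobenius}.

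The Frobenius cases have been studied when the number of parts is fixed ([Del]) and when it is close to its maximum ([DY]). We know of no earlier proof of an asymptotic formula for their total number.

\begin{cor}
Fix $j\ge0$. The number of standard parabolic subalgebras of $\mathfrak{sl}_n(\mathbb C)$ of index $j$ is asymptotic to $\kappa(\gamma n)^j\lambda^n/j!$, with $\kappa=\kappa_{\rm even}$ or $\kappa_{\rm odd}$. The number of standard seaweed subalgebras of $\mathfrak{sl}_m(\mathbb C)$ of index $j$ is asymptotic to $\kappa^*(2\gamma m)^j\lambda^{2m}/j!$.
\end{cor}

\Pf The first number is $c_n^{j+1}$, since $\tau_{(n)}=\omega$. For the second, consider the balanced composition $a\overline b$ of $2m$. Its permutation exchanges the two halves of $\{1,\dots,2m\}$, and its square acts on the first half as $\tau_b\tau_a$. So the two permutations have equally many cycles, and the second number is $b_m^{j+1}$. Now apply Theorem 7.1. \Bx

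\medskip
Extrapolation from the tabulated numbers of Frobenius seaweeds (see [Del] and [Slo]) suggests that $\lambda^2\approx1.749$, that is, $\lambda\approx1.322$. We have proved only the bounds of Theorem 6.2.

Finally, (5.1) also describes the number of cycles of a typical permutation in the class.

\begin{thm}
There are constants $\mu,\sigma>0$ such that the number of cycles of a uniformly random member of $S_n(132,213)$ is asymptotically normal, with mean $\mu n+O(1)$ and variance $\sigma^2n+O(1)$.
\end{thm}

\Pf Consider the disjoint pairs $\{2j-1,2j\}$ lying below $n/2$. There are $16$ ways for $S$ and $T$ to meet such a pair, and by Lemma 3.2 at least two of these force a visit to $1$. So there are $O(n^214^{n/4})$ sparse compositions of $n$. Since $14^{1/4}<2$, the series $N,U,I,V$ are analytic for $x$ near $1$ and $z$ in a disc of radius greater than $1/2$.

At $x=1$ the left side of (5.1) is $z/(1-2z)$, which forces $I(1/2,1)=1$. Thus the weights $2^{-|v|}$ form a probability distribution on $\mathcal I$. Put $e(v)=\cyc(1v)-1$, and define $t(s)$ near $s=0$ by $I(e^{-t(s)}/2,\,e^s)=1$ and $t(0)=0$. Implicit differentiation gives
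$$
\mu=t'(0)=\frac{\mathbb E\,e(v)}{\mathbb E|v|},\qquad
\sigma^2=t''(0)=\frac{\mathbb E\,(e(v)-\mu|v|)^2}{\mathbb E|v|}.
$$
Both are positive, because the words $2$ and $1\,1$ in $\mathcal I$ have the same sum but have $e(v)=0$ and $e(v)=1$, respectively.

Arguing as in Theorem 7.1, we find that the moment generating function of the number of cycles is $K(s)e^{nt(s)}(1+O(\eta^n))$, uniformly for complex $s$ near $0$. Here $\eta<1$, and $K$ is analytic, depends only on the parity of $n$, and satisfies $K(0)=1$. The quasi-powers theorem ([FS, Theorem IX.8]) states that such an estimate, with $t''(0)>0$, gives asymptotic normality with mean $t'(0)n+O(1)$ and variance $t''(0)n+O(1)$. \Bx

\section*{\large References}
\footnotesize
\parindent=0pt \parskip=4pt

[AE] K. Archer and S. Elizalde, Cyclic Permutations Realized by Signed Shifts, {\it J. Comb.} {\bf 5} (2014), 1--30.

[BC] M. B\'ona and M. Cory, Cyclic Permutations Avoiding Pairs of Patterns of Length Three, {\it Discrete Math. Theor. Comput. Sci.} {\bf 21}:2 (2019), \#8.

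[Del] V. Delecroix, Asymptotics of Lieanders with Fixed Composition Sizes, preprint, 2018.

[DK] V. Dergachev and A. Kirillov, Index of Lie Algebras of Seaweed Type, {\it J. Lie Theory} {\bf 10} (2000), 331--343.

[DY] M. Duflo and R. W. T. Yu, On Compositions Associated to Frobenius Parabolic and Seaweed Subalgebras of $\mathrm{sl}_n(k)$, {\it J. Lie Theory} {\bf 25} (2015).

[FS] P. Flajolet and R. Sedgewick, \underline{Analytic Combinatorics}, Cambridge University Press, 2009.

[Hua] B. Huang, An Upper Bound on the Number of $(132,213)$-Avoiding Cyclic Permutations, {\it Discrete Math.} {\bf 342} (2019), 1762--1771.

[Kes] H. Kesten, On the Number of Self-Avoiding Walks, {\it J. Math. Phys.} {\bf 4} (1963), 960--969.

[Lau] R. Laudone, A Lower Bound on the Growth Rate of $(132,213)$-Avoiding Cyclic Permutations, arXiv:2607.21466.

[RSZ] A. Robertson, D. Saracino, and D. Zeilberger, Refined Restricted Permutations, {\it Ann. Comb.} {\bf 6} (2002), 427--444.

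[Slo] The On-Line Encyclopedia of Integer Sequences, A230439.

[SS] R. Simion and F. Schmidt, Restricted Permutations, {\it European J. Combin.} {\bf 6} (1985), 383--406.

\end{document}
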